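# Signs Help Splitting Flows: Shorter Proofs of Three Width Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum flow decomposition (MFD) asks for the fewest weighted source-to-sink paths that add up to a given flow $X$. Cáceres et al. proved that its version with negative weights, and more generally Minimum Cost Circulation Decomposition (MCCD), has a $(\lceil\log\Vert X\Vert\rceil+1)$-approximation, where $\Vert X\Vert$ is the largest absolute value of $X$ on an edge. We give a simpler proof, with the slightly better ratio $\log\Vert X\Vert+1$ and no loss in runtime. The idea is to cover the positive and the negative edges separately, which makes their decomposition lemma for unitary circulations unnecessary. We also simplify the proofs of their two theorems on the greedy-weight heuristic. The $\Omega(m/\log m)$ lower bound follows from an explicit graph of width three, and the $O(\log|X|)$ upper bound on width-stable graphs needs no rerouting of flow.

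## 1 Introduction

In minimum flow decomposition (MFD) we are given an integer flow $X$ on a directed acyclic graph (DAG) with $n$ nodes and $m$ edges. The task is to write $X$ as a weighted sum of as few source-to-sink paths as possible. The problem is called $\mathrm{MFD}_{\mathbb N}$ if the weights are non-negative integers and $\mathrm{MFD}_{\mathbb Z}$ if they are arbitrary integers. Both versions are strongly NP-hard [10, 2], and $\mathrm{MFD}_{\mathbb N}$ is APX-hard [5].

Cáceres et al. [2] related the approximability of MFD to the *width* of the graph, the least number of paths covering its edges. Grigorjew et al. [4] continued this line with hardness results for constant width and new algorithms for $\mathrm{MFD}_{\mathbb N}$. The introduction of [2] states three theorems. We reprove all three, in the same order, without assuming any result of [2]. Our main concern is the third, the approximation algorithm.

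The first two theorems are about *greedy-weight* [10], the heuristic that repeatedly subtracts a path carrying the most flow. The first improves an $\Omega(\sqrt m)$ bound of Hartman et al. [5].

**Theorem 1.** *The worst-case approximation ratio of greedy-weight for $\mathrm{MFD}_{\mathbb N}$ is $\Omega(m/\log m)$, even on simple DAGs of width three and maximum degree four.*

The instances of [2] are built recursively, and their small decompositions are found by induction. Ours are given by a four-line table, and a small decomposition is read off from the binary digits of the flow values. Related gadgets occur in the NP-hardness proofs of [4]: a graph of width three whose width becomes large when one path is removed, and paths that encode subset sums.

The second theorem concerns *width-stable* graphs, in which removing flow never increases the width. Here $|X|$ is the total flow.

**Theorem 2.** *On a width-stable graph, greedy-weight is a $(1+\ln|X|)$-approximation for $\mathrm{MFD}_{\mathbb N}$, for every non-zero flow $X\ge 0$.*

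We use the same cut and the same geometric decay as [2]. There, the cut is turned into an antichain by an iterative rerouting of flow. We write down the required subgraph directly. (For a different algorithm on these graphs, [4] obtains the ratio $\lfloor\log\Vert X\Vert\rfloor+1$.)

The third theorem concerns Minimum Cost Circulation Decomposition with integer weights ($\mathrm{MCCD}_{\mathbb Z}$), a generalisation of $\mathrm{MFD}_{\mathbb Z}$ introduced in [2].

**Theorem 3.** *$\mathrm{MCCD}_{\mathbb Z}$ can be approximated within a factor $\log\Vert X\Vert+1$ in time $O(n\log n\,(m+n\log n)+m\log\Vert X\Vert)$.*

Since $n\le m$ in this problem, Theorem 3 implies the result of [2], which has ratio $\lceil\log\Vert X\Vert\rceil+1$ and runtime $O(n\log m\,(m+n\log n)+m\log\Vert X\Vert)$.

The proof in [2] has three steps:

1. It passes to a subgraph on which a minimum cost cover of all edges is a lower bound.
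2. By parity fixing, as in Mumey et al. [7], it expands $X$ in binary with *unitary* circulations (values in $\{0,\pm1\}$) as digits.
3. By a second parity argument, it writes each digit as a difference of two non-negative circulations that together cost no more than the cover.

We keep only step 2. A digit can be made non-negative just by adding a cover to it, but then the cover must be paid for too, which spoils the ratio. To recover this payment, we observe that every solution contains *two* covers: its positively weighted terms cover the positive edges, and its negatively weighted terms cover the negative edges. We therefore buy the cover in two parts, and these parts also do the work of the leading digit. The output has $\lfloor\log\Vert X\Vert\rfloor+2$ circulations, about half as many as in [2]. To our knowledge, this sign-wise bound has not been used for the problem before.

## 2 Preliminaries

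Logarithms written $\log$ are binary, and arithmetic operations take unit time. Flows and circulations are integer-valued functions on the edges, and they are added and compared edge by edge. A *circulation* satisfies conservation at every node. On a DAG with unique source $s$ and unique sink $t$, a *flow* satisfies conservation at every other node, and $|X|$ is the net flow out of $s$. We put $\Vert X\Vert=\max_e|X(e)|$ and assume that the input $X$ is non-zero.

We identify an $s$-$t$ path with its $0/1$ flow. A flow $X\ge0$ is a sum of $|X|$ paths, as one sees by removing paths one at a time. A path *carries* the minimum of $X$ over its edges. For $X\ge 0$, let $G|_X$ be the subgraph formed by the edges with $X(e)>0$. The least number of $s$-$t$ paths covering all edges of $G$ is $\mathsf{width}(G)$.

**Definition 4** ([2]). A DAG $G$ is *width-stable* if $\mathsf{width}(G|_X)\le\mathsf{width}(G|_Y)$ for all flows $0\le X\le Y$.

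For circulations, $G=(V,E)$ is a directed graph without sources or sinks, with costs $c\colon E\to\mathbb R_{\ge0}$. We write $c(X)=\sum_e c(e)X(e)$.

**Definition 5** ([2]). A *decomposition* of a circulation $X$ is an expression $X=\sum_i w_iY_i$ with integers $w_i$ and circulations $Y_i\ge0$. Its *cost* is $\sum_i c(Y_i)$. The problem $\mathrm{MCCD}_{\mathbb Z}$ asks for a decomposition of minimum cost, and this cost is denoted $\mathsf{mccd}(X)$.

A *cover* of $S\subseteq E$ is a circulation $C\ge0$ with $C(e)\ge1$ for all $e\in S$. We rely on two standard algorithms, only to compute covers.

* An uncapacitated minimum cost flow problem with integer supplies and non-negative costs can be solved in integers, or found infeasible, in time $O(n\log n\,(m+n\log n))$ [8]. Writing $C=\mathbf 1_S+F$ with $F\ge0$ turns the search for a cheapest cover of $S$ into such a problem.
* On a DAG, a flow $C\ge 0$ with $C\ge1$ on $S$ and minimum $|C|$ can be found by one maximum flow computation [1], and hence in time $O(nm)$ [6, 9].

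## 3 Width governs the greedy heuristic

### 3.1 Width three already hinders greedy

Let $k\ge1$ and $N=2^k-1$. The graph $G_k$ has nodes $0,1,\dots,2N+1$, with $s=0$ and $t=2N+1$. Its edges and the values $X_k$ on them are as follows.

| type | edge | range | value |
|---|---|---|---|
| short | $(2i,\,2i+1)$ | $0\le i\le N$ | $N+2$ |
| short | $(2i-1,\,2i)$ | $1\le i\le N$ | $N+1$ |
| long, even | $(2i,\,2i+2)$ | $0\le i<N$ | $N-i$ |
| long, odd | $(2i-1,\,2i+1)$ | $1\le i\le N$ | $i$ |

The cut between nodes $2i$ and $2i+1$ carries $(N+2)+(N-i)+i$. The cut between $2i-1$ and $2i$ carries $(N+1)+(N-i+1)+i$. Both sums equal $2N+2$, so $X_k$ is a flow with $|X_k|=2N+2$.

The short edges form an $s$-$t$ path, the *backbone*. Long edges of one parity span non-overlapping intervals. Hence any set of them extends to an $s$-$t$ path using only short edges elsewhere. In particular three paths cover $G_k$. No fewer do, because three edges cross the cut between nodes $1$ and $2$.

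*Proof of Theorem 1.* The backbone carries $N+1$, and every other path contains a long edge and so carries at most $N$. Greedy-weight therefore removes the backbone first. A flow of value $N+1$ remains, in which every edge from an even node to an odd node has value $1$. Every $s$-$t$ path uses such an edge, so exactly $N+1$ further paths are removed. In total, greedy-weight uses $2^k+1$ paths.

For a smaller decomposition, take one path for each parity and each $j\in\{0,\dots,k-1\}$. It has weight $2^j$, and its long edges are those of that parity whose value has binary digit $j$ equal to $1$. These $2k$ paths have total weight $2N$ and reproduce $X_k$ on all long edges. Add the backbone with weight $2$. The sum now has the same total flow as $X_k$. Each of the cuts above contains exactly one short edge, so the sum equals $X_k$ on the short edges too.

The ratio is thus at least $(2^k+1)/(2k+1)$, and $m=4N+1=2^{k+2}-3$. ∎

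### 3.2 Greedy on width-stable graphs

**Lemma 6.** *Let $G$ be width-stable, let $0\le R\le X$ be flows with $R\ne0$, and let $w=\mathsf{width}(G|_X)$. Then some $s$-$t$ path carries at least $|R|/w$ in $R$.*

*Proof.* Let $b$ be the most that an $s$-$t$ path carries in $R$. Let $S$ be the set of nodes reachable from $s$ along edges with $R(e)>b$. Then $t\notin S$, and $R(e)\le b$ for every edge leaving $S$. Write $R$ as a sum of $|R|$ paths, and let $K$ be the set of edges on which these paths leave $S$ for the last time. Then $|R|\le b\,|K|$.

For each $e\in K$ there is an $s$-$t$ path in $G|_R$ that runs inside $S$ up to $e$ and outside $S$ after $e$. Its first part exists by the definition of $S$, and its second part by the definition of $K$. Let $Z$ be the sum of these paths. The graph $G|_Z$ contains $K$ and has no edge entering $S$, so none of its paths contains two edges of $K$. By width-stability, and because $G|_{X+Z}=G|_X$,
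$$|K|\le\mathsf{width}(G|_Z)\le\mathsf{width}(G|_{X+Z})=w.$$
Hence $b\ge|R|/w$. ∎

*Proof of Theorem 2.* The paths of positive weight in a decomposition of $X$ lie in $G|_X$ and cover it, so the optimum is at least $w=\mathsf{width}(G|_X)$. By Lemma 6, the total flow left after $r$ greedy steps is at most $|X|(1-1/w)^r\le|X|e^{-r/w}$. If it is non-zero then it is at least $1$, which forces $r\le w\ln|X|$. So greedy-weight uses at most $1+w\ln|X|\le(1+\ln|X|)\,w$ paths. ∎

## 4 Two covers help solve $\mathrm{MCCD}_{\mathbb Z}$

Let $C^+$ be a cheapest cover of $\{e: X(e)>0\}$, and let $C^-$ be a cheapest cover of $\{e: X(e)<0\}$.

**Lemma 7.** *If $X$ has a decomposition, then $C^+$ and $C^-$ exist and $c(C^+)+c(C^-)\le\mathsf{mccd}(X)$.*

*Proof.* Let $X=\sum_i w_iY_i$ be any decomposition. If $X(e)>0$, then $Y_i(e)\ge1$ for some $i$ with $w_i>0$. So $\sum_{w_i>0}Y_i$ covers the positive edges. Likewise $\sum_{w_i<0}Y_i$ covers the negative edges, and no term occurs in both sums. ∎

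The only other ingredient is the classical rounding along Euler tours. It is one step of Cohen's flow rounding [3], and it is also the parity fixing step of [2].

**Lemma 8.** *For every circulation $Z$ one can compute in $O(m)$ time a circulation $\mathsf{half}(Z)$ that has cost at most $c(Z)/2$ and equals $\lfloor Z(e)/2\rfloor$ or $\lceil Z(e)/2\rceil$ on each edge $e$.*

*Proof.* By conservation, every node meets an even number of edges of odd value, with loops counted twice. Ignoring directions, these edges therefore split into closed trails, which can be found in linear time. Traverse each trail, and set $D(e)=1$ if $e$ is traversed forwards and $D(e)=-1$ if it is traversed backwards. Set $D(e)=0$ on the remaining edges. Then $(Z+D)/2$ and $(Z-D)/2$ are integer circulations with the required values. Their sum is $Z$, so we take the cheaper one. ∎

*Proof of Theorem 3.* Compute $C^+$ and $C^-$. If one of them does not exist, the instance is infeasible by Lemma 7. Otherwise put
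$$M=\Vert X\Vert,\qquad C=C^++C^-,\qquad \gamma=c(C).$$
By Lemma 7 it suffices to find a decomposition of cost at most $(\log M+1)\gamma$. Observe that
$$X+MC^-\ge0\quad\text{and}\quad MC^+-X\ge0,\quad\text{and their sum is } MC. \tag{1}$$

If $M=1$, then $X=(X+C^-)-C^-$ and $X=C^+-(C^+-X)$ are two decompositions. Their costs add up to $2\gamma$, so the cheaper one suffices.

Now let $M\ge2$ and $k=\lfloor\log M\rfloor$. Replacing $X$ by $-X$ exchanges the two covers and the two circulations in (1), and it only changes the signs of the weights in a decomposition. We may therefore assume that $Z_1=X+MC^-$ costs at most $M\gamma/2$. For $1\le i<k$ define
$$Z_{i+1}=\mathsf{half}(Z_i),\qquad Y_i=C+2Z_{i+1}-Z_i .$$

Every $Z_i$ is non-negative and vanishes wherever $C$ does, since $Z_1$ has both properties and halving preserves them. Also $2Z_{i+1}-Z_i\ge-1$ on every edge, so $Y_i\ge0$. Unrolling $Z_i=2Z_{i+1}+C-Y_i$ in $X=Z_1-MC^-$ gives the decomposition
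$$X=2^{k-1}Z_k+(2^{k-1}-1)\,C^++(2^{k-1}-1-M)\,C^--\sum_{i=1}^{k-1}2^{i-1}Y_i .$$

Since $2c(Z_{i+1})\le c(Z_i)$, we have $c(Y_i)\le\gamma$ and $c(Z_k)\le M\gamma/2^k$. The two covers cost $\gamma$ together. The total cost is therefore at most
$$\Bigl(\frac{M}{2^k}+1+(k-1)\Bigr)\gamma\le(\log M+1)\,\gamma .$$
The inequality is $u\le1+\log u$ for $u=M/2^k\in[1,2]$, which holds by concavity of the logarithm.

The algorithm computes two covers and then spends $O(m)$ time on each $Z_i$ and $Y_i$, which gives the stated runtime. ∎

The consequence for paths follows by the reduction of [2].

**Corollary 9.** *$\mathrm{MFD}_{\mathbb Z}$ can be approximated within a factor $\log\Vert X\Vert+1$ in time $O(m(n+\mathsf{width}(G)\log\Vert X\Vert))$.*

*Proof.* Add a return edge $(t,s)$ of cost $1$, and give all other edges cost $0$. Flows on $G$ become circulations whose cost is their total flow. A path has cost $1$, and a non-negative flow of cost $v$ is a sum of $v$ paths. So the two problems have the same optimum, and a decomposition of cost $v$ yields one into $v$ paths.

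The value on the return edge may be larger than $\Vert X\Vert$ in absolute value, but we can keep $M=\Vert X\Vert$. Indeed, the bound $|X(e)|\le M$ was used only for (1), and a circulation that is non-negative on $G$ is non-negative on the return edge.

If the return edge is positive or negative, then some edge leaving $s$ has the same sign. It is therefore enough to cover edges of $G$, so $C^+$ and $C^-$ can be computed in $O(nm)$ time, and each costs at most $\mathsf{width}(G)$. We then extract at most $2\,\mathsf{width}(G)(\log M+1)$ paths, in $O(n)$ time each. ∎

## 5 Conclusions

The approximation theorem of [2] follows from one lower bound and repeated halving, once the lower bound takes signs into account. The two greedy bounds follow from an explicit ladder and a single cut.

Our argument bypasses the intermediate statement of [2] that all weights can be taken to be signed powers of two, and we do not reprove it. Nor do we revisit their funnel characterisation of width-stability or their results on $k$-Flow Weight Assignment. It would be interesting to know whether a lower bound finer than Lemma 7 can give a ratio of $o(\log\Vert X\Vert)$ for $\mathrm{MFD}_{\mathbb Z}$.
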